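# Permanent Crash Avoidance by a Single Agent in a Complex System

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hart, Lamper and Johnson found, for one simulated crash of the Grand Canonical Minority Game (GCMG), that small early price falls can protect against a later large one. We prove a much stronger form of this immunization. Let the agents have memory $m$. Once all strategy scores lie $m+1$ points below the confidence threshold, one extra agent can prevent every future crash, with certainty, for any number of agents and any quenched disorder. The margin $m+1$ is exact: at margin $m$, even a fixed positive fraction of the population can fail. From a larger margin, depending only on $m$, one agent can erase the crash from the system's memory in a time that is optimal up to a constant factor. In a typical large population it can then bring the other agents back into the market and hold the price near a prescribed path forever.

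*PACS:* 02.50.Le; 05.40.-a; 89.65.Gh

*Keywords:* Minority Game; Extreme events; Control; de Bruijn graph

## 1. Introduction

A population of adaptive agents can generate a crash with no external shock. Anyone managing such a system will usually command far fewer resources than the population does. We therefore ask how small an intervention can be while still guaranteeing that no large change occurs.

The Minority Game [1] and its grand canonical version [2] are standard settings for this question. Hart, Lamper and Johnson [3] enumerated the possible futures of one GCMG realization over 56 timesteps. Paths with more small falls before the crash tended to suffer less during it. They called this immunization, and suggested that as little as one agent might divert the system. Their evidence is numerical and concerns one event. A later account describes the immunity as temporary [4].

Jefferies, Lamper and Johnson [5] explained crashes through nodal weights on the de Bruijn graph. They also showed how a crash can recur when it leaves the agents' score window. We use both ideas, together with the link between stable behaviour and Eulerian circuits [6]. Smith and Johnson [7] shifted the distribution of future paths by perturbing the population. Control by a few agents has been studied in other herding models [8, 9]. Recent work considers one player who steers regularized learners [10] or exploits a learner with bounded memory [11]. None of these works guarantees crash avoidance in the GCMG.

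In this paper we fix a single realization of the disorder, as in Ref. [3], and control all of its possible futures. Let $N$ be the number of agents and $\tau$ their time horizon. Call the gap between the confidence threshold and the best score the *margin*. We prove the following.

1. From margin $m+1$, one agent can limit every future price change to one unit, for every $N$ and every disorder (Theorem 1).
2. From a margin of order $4^m$, one agent can remove any latent crash from the score window (Theorem 2).
3. It can then restart trading at volume of order $N$ and keep the price within $O(2^mN)$ of a chosen path forever (Theorem 3).
4. In a typical large population, one agent can create the required margin, provided the window contains one calm stretch (Theorem 4).
5. At margin $m$, a fall of order $N\tau$ can be unavoidable. The duration of the cure is also optimal up to a constant factor (Theorem 5).

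No simulations are used.

## 2. Grand Canonical Minority Game with a Manager

The winning outcome at timestep $t$ is $x_t=\pm1$. The history $\mu_t=(x_{t-m},\dots,x_{t-1})$ takes $P=2^m$ values, with $m\ge1$. A strategy $R$ is a vector $a_R\in\{\pm1\}^P$. It is *right* at $t$ if $a_R^{\mu_t}=x_t$, and *wrong* otherwise. Its score $s_R(t)$ counts the steps in the *window* $t-\tau,\dots,t-1$ at which it was right.

Each agent holds $s$ strategies, and this allocation is the quenched disorder $\Omega$. A strategy is *active* if its score is at least $r$, which we may take to be an integer with $r\le\tau$. An agent with an active strategy plays her highest-scoring one, breaking ties by coin toss. The other agents abstain. The sum of the actions is the attendance $A_t$.

A manager adds an integer order $u_t$, chosen before the coins are tossed. Its *size* is $\sup_t|u_t|$, so a manager of size one is a single agent. The outcome and price obey

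$$x_t=-\operatorname{sgn}(A_t+u_t),\qquad p_{t+1}=p_t+A_t+u_t. \tag{1}$$

A fair coin decides $x_t$ if $A_t+u_t=0$. The *free* game, with $u_t=0$, is that of Ref. [3]. A falling price corresponds to $x_t=+1$.

The *margin* is $r-\max_R s_R$, where the maximum is over the strategies held. A step is *silent* if the margin is positive, so that none of the $N$ agents trades.

An outcome sequence is a walk on the de Bruijn graph, whose nodes are the histories and whose $2P$ edges are the pairs $(\mu,x)$. The all-plus node $\oplus$ and the all-minus node $\ominus$ each carry a loop. The *weight* of a walk is the vector whose $\mu$-component is the sum of the outcomes with which it leaves $\mu$. Writing $c(t)$ for the weight of the window, we have [5]

$$s_R(t)=\tfrac12\big(\tau+a_R\cdot c(t)\big),\qquad R\text{ is active}\iff a_R\cdot c(t)\ge\theta:=2r-\tau. \tag{2}$$

Throughout, $\|\cdot\|$ is the $\ell_1$ norm. A *de Bruijn cycle* is an Eulerian circuit of the graph, repeated periodically. Any stretch of one has weight of norm at most $P$.

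The manager starts at $t=0$. Let $L$ be the largest norm of the weight of any stretch of the window at that time. It measures the largest change latent in the agents' memory and can be of order $\tau$.

Call an outcome sequence *admissible* if, for every $t\ge0$, no held strategy is right more than $r$ times in the $\tau+1$ steps $t-\tau,\dots,t$.

**Lemma 1.** *For every $N$, $s$ and $\Omega$, one agent playing $u_t=-x_t$ enforces any admissible sequence with certainty. Moreover $A_t=-x_tV_t$, where $V_t$ is the number of agents holding an active strategy.*

*Proof.* Suppose the sequence has been followed before step $t$. An active strategy has already been right $r$ times in the window, so admissibility requires it to predict $-x_t$. Every trading agent therefore acts as the manager does, and Eq. (1) gives the outcome $x_t$. ∎

For example, take the parameters of Ref. [3]: $m=3$, $\tau=60$ and threshold $31.2$, so that $r=32$. Every strategy is right exactly 32 times in 64 steps of a de Bruijn cycle. One agent can therefore keep the game on such a cycle forever, for every $\Omega$, and the price never falls more than four times in a row. The harder problem is to take over a system whose memory already contains a crash.

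## 3. Analysis of Immunization

The first method is to re-enact the remembered outcomes with trades of unit size.

**Theorem 1.** *Let $N$, $s$, $\Omega$ and the window be arbitrary, with margin at least $m+1$. If one agent plays $u_t=-x_{t-\tau}$, then every future step is silent. Every price change is $\pm1$, and the price moves by at most $2L$ over any period of at most $\tau$ steps.*

*Proof.* Consider the sequence $x_t=x_{t-\tau}$, $t\ge0$. During the first $m$ steps each score rises by at most $m$. For $t\ge m$ we have $\mu_t=\mu_{t-\tau}$, so the edge entering the window is the edge leaving it. The scores are then constant, and they never exceed $r-1$. Lemma 1 applies with $V_t=0$. Finally, at most $\tau$ consecutive outcomes reproduce at most two stretches of the initial window. ∎

The latent crash survives this treatment. To remove it, we pass gradually from the remembered walk to a de Bruijn cycle. We need the rounding method of Bárány and Grinberg [12], whose short proof we include.

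**Lemma 2.** *Let $v_0,v_1,\dots$ be finitely many vectors of norm at most $B$ in a space of dimension $k$, and let $\lambda_j\in[0,1]$. There are $\varepsilon_j\in\{0,1\}$ with $\|\sum_{j<n}(\varepsilon_j-\lambda_j)v_j\|\le kB$ for all $n$.*

*Proof.* Start from $\varepsilon=\lambda$ and admit the indices in order. If more than $k$ admitted coefficients lie strictly between 0 and 1, their vectors are linearly dependent. Move those coefficients along a dependence until one reaches 0 or 1, and freeze it. After $n$ indices have been treated, the $n$th partial sum vanishes and at most $k$ of its coefficients remain fractional. Each of these later changes by at most 1, including an arbitrary final rounding. ∎

**Theorem 2.** *Let $N$, $s$, $\Omega$ and the window be arbitrary, with margin at least $h$, where $23P^2\le h\le\theta/2$. One agent can keep every future step silent and make the outcomes follow a de Bruijn cycle from a time*

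$$T\le(1+4L/h)\,\tau. \tag{3}$$

*Over any period of at most $\tau$ steps the price moves by at most $2L+23P^2$. After time $T$ it stays within $P$ of $p_T$.*

*Proof.* Let $y$ be the walk of Theorem 1, including the initial window. Let $\xi_t$ be the weight of its step $t$, and $c^y(t)$ the weight of its window. By the proof of Theorem 1, every held strategy satisfies

$$a_R\cdot c^y(t)\le\theta-2h+2m. \tag{4}$$

A stretch of $y$ with at most $\tau$ steps agrees with at most two stretches of the initial window, except on at most $m$ edges. Its weight therefore has norm at most $L'=2L+2m$.

*A continuous plan.* Put $\delta=hP/(\tau L')$ and $\lambda_j=\max(0,1-j\delta)$. Set $\lambda(t)=\lambda_{\lfloor t/2P\rfloor}$ for $t\ge0$, and $\lambda(t)=1$ for $t<0$. Define $G$ by $G(0)=0$ and $G(t+1)-G(t)=\lambda(t)\xi_t$. Summation by parts gives

$$G(t)-G(t-\tau)=\lambda(t-1)\,c^y(t)+\sum_{i=t-\tau}^{t-2}\big(\lambda(i)-\lambda(i+1)\big)\sum_{i'=t-\tau}^{i}\xi_{i'}.$$

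Since $\tau\ge\theta\ge46P^2$, the function $\lambda$ decreases across a window by at most $\delta(\tau/2P+1)\le\delta\tau/P$. The last term therefore has norm at most $h$. The right side of Eq. (4) is nonnegative, so

$$a_R\cdot\big(G(t)-G(t-\tau)\big)\le\theta-h+2m. \tag{5}$$

*A walk that follows the plan.* Cut $y$ at the times $2Pj$, $j\ge0$. Let $z$ be a de Bruijn cycle starting at $\mu_0$. Cut $z$ at times $\sigma_j\in[2Pj,2P(j+1))$, with $\sigma_0=0$, at which it occupies the node that $y$ occupies at time $2Pj$. Block $j$ then has the same endpoints in both walks. Any choice of one of the two blocks for each $j$ gives a valid walk.

Represent the two blocks by their vectors (weight, length), denoted $y_j,z_j\in\mathbb R^{P+1}$. Every sum of consecutive vectors $z_j-(0,2P)$ has norm at most $3P$. In particular $\|y_j-z_j\|\le5P$.

Apply Lemma 2 to $y_j-z_j$ for $j<\lceil1/\delta\rceil$, and put $\varepsilon_j=0$ for larger $j$. Use the block from $y$ when $\varepsilon_j=1$, and the block from $z$ otherwise. Let $X(t)$ be the cumulative weight of the resulting walk, with $X=G$ for $t\le0$. If its first $n$ blocks end at time $t_n$, then

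$$(X(t_n),t_n)-(G(2Pn),2Pn)=\sum_{j<n}(\varepsilon_j-\lambda_j)(y_j-z_j)+\sum_{j<n}(1-\lambda_j)\big(z_j-(0,2P)\big).$$

The first sum has norm at most $5P(P+1)$. The second has norm at most $3P$, by summation by parts and the monotonicity of $\lambda_j$. Both $X$ and $G$ change by at most 1 per step. Taking $n=\lfloor t/2P\rfloor$ gives

$$\|X(t)-G(t)\|\le5P^2+8P+4P\le11P^2. \tag{6}$$

*Consequences.* The actual window has weight $c(t)=X(t)-X(t-\tau)$. Equations (5) and (6) give

$$a_R\cdot c(t)\le\theta-h+2m+22P^2<\theta.$$

Every step is therefore silent, and Lemma 1 applies. The walk follows $z$ after $\lceil1/\delta\rceil$ blocks, which end by time

$$2P/\delta+5P^2+10P\le4\tau(L+m)/h+10P^2\le(1+4L/h)\tau.$$

Over at most $\tau$ steps, $G$ changes by at most $L'$, again by summation by parts. A price change is bounded by the norm of the corresponding change in $X$, so Eq. (6) gives the first price bound. The second holds on any de Bruijn cycle. ∎

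The proof also gives a finite cure from a state with no margin. Suppose $n$ agents hold a strategy scoring above $r-h$. Along the constructed walk only these agents can trade, so a manager of size $n+1$ enforces it. From time $T+\tau$ we have $\|c\|\le P<\theta$, and one agent suffices forever.

We now reopen the market. By Lemma 1, agents whose scores just reach the threshold amplify the manager's order. The manager can choose when this happens.

**Theorem 3.** *Let $m\ge2$, $\tau\ge8P^2$ and $16P\le\theta\le\tau/2$. Suppose the window is a stretch of a de Bruijn cycle, and each agent has drawn two strategies independently and uniformly. With probability at least $1-3\exp(-2^{-17}N/P^2)$ over $\Omega$, one agent can achieve the following with certainty, after at most $5\tau$ silent steps of preparation.*

*Let $\pi_t$ be any target path that starts at the current price and changes by at most $N/(4000P)$ per step. Then*

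$$|p_t-\pi_t|\le9PN\quad\text{at all later times}, \tag{7}$$

*and every $36P$ consecutive steps include one at which at least $2N/5$ agents trade. The target need not be known in advance.*

*Proof.* We may assume $N\ge4000P$, since otherwise the probability bound is empty. A strategy is inactive exactly when it is wrong at least $w=\tau-r+1$ times in the window. Write $w=PJ-j$ with $J$ even and $1\le j\le2P$. Since $w>\tau/4$, we have $J>\tau/4P\ge j$.

*The skeleton.* The *short excursion* leaves $\oplus$ with outcome $-1$ and returns by $m$ outcomes $+1$. Now take two copies of every edge. Remove both loops at $\oplus$ and one copy of the short excursion. What remains is connected, has equal in- and out-degrees, and has one edge leaving $\oplus$. An Eulerian circuit of it from $\oplus$ is the *long excursion*.

Concatenate $J/2$ pairs (short, long), and delete $j$ of the $J$ loops at $\ominus$. Call the result the skeleton $U$. It has length $\ell=(2P-1)J-j$. Let $\mathcal M$ be the set of strategies with $a^\oplus=a^\ominus=+1$. A strategy with $a^\oplus=+1$ is wrong on $U$ exactly $w$ times if it belongs to $\mathcal M$, and $w+j$ times otherwise. Put

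$$q=\tau-\ell=J+\theta-2-j,\qquad\text{so that}\qquad J+3\le q\le(2P+1)J.$$

*The plan.* Continue the de Bruijn cycle to $\oplus$, and then repeat $U$ forever. Number its excursions $n\ge-2J$. Between excursions $n$ and $n+1$, insert $\Lambda_{n+1}-\Lambda_n$ loops at $\oplus$, where

$$\Lambda_n=n\quad(n\le0),\qquad \Lambda_n=\lfloor qn/J\rfloor+b_n\quad(n>0).$$

The controls are the bits $b_n\in\{0,1\}$, with $b_n=0$ for $n\le J$. Each gap receives between 0 and $2P+2$ loops. Reset the clock so that excursion 0 begins at $t=0$.

*Steps $t\le\tau$ are silent.* Let $U'$ be $U$ with one loop at $\oplus$ after each excursion. Its length $\ell+J$ lies in $(\tau/2,\tau]$, and every strategy is wrong on it at least $w$ times. Apart from the deleted loops, each pair in $U'$ has zero weight and length $4P$.

For $t\le0$ the window meets at most one de Bruijn stretch, two incomplete pairs and $2j$ deletions. Hence $\|c\|\le P+8P+2j<\theta$.

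For $0<t\le\tau$ the window lies in repetitions of $U'$, with at most $q-J$ further loops in any $J$ consecutive gaps. Corresponding edges of successive repetitions are at most $\tau$ steps apart. The window therefore contains a full period of $U'$ as a subsequence, and no strategy is active.

*Steps $t>\tau$.* Let $t_i$ be the time of the $i$th skeleton edge, with $t_0=0$. If $i\ge0$ and edge $i+\ell$ belongs to excursion $n$, then

$$t_{i+\ell}-t_i=\tau+b_n-b_{n-J}. \tag{8}$$

Say that excursion $n$ *fires* if $b_n=1$ and $b_{n-J}=0$. By Eq. (8), the window contains between $\ell-1$ and $\ell+1$ consecutive skeleton edges. It contains $\ell-1$ exactly when the current step belongs to a firing excursion. The edge missing from a full period is then the current one.

The window thus has at least $q-1\ge J+2$ loops at $\oplus$, and at most $J+1$ exits from $\oplus$. Changing $a^\oplus$ from $-1$ to $+1$ therefore strictly raises a score.

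A strategy with $a^\oplus=+1$ can be wrong only on skeleton edges. It is active exactly when it belongs to $\mathcal M$, the step belongs to a firing excursion, and it is wrong on that step. Its score is then exactly $r$. Consequently strategies with $a^\oplus=-1$ are never active, and the plan is admissible for every choice of the bits.

*Effect of firing.* Let $V(e)$ count the agents holding a strategy in $\mathcal M$ that is wrong on the edge $e$. By Lemma 1, the agents shift the price during a firing excursion by

$$\Delta=-\sum_{e=(\mu,x)}x\,V(e),$$

where the sum is over its edges. The mean of $V(e)$ is

- $N(1-(3/4)^2)=7N/16$ on the minus edges leaving $\oplus$ or $\ominus$;
- zero on the plus edge leaving $\ominus$;
- $N(1-(7/8)^2)=15N/64$ on edges leaving any other node.

Hence $\mathbb E\Delta_{\rm short}=(28-15m)N/64\le-N/32$. Over a whole pair the contributions of the other nodes cancel in the mean. So $\mathbb E\Delta_{\rm long}\ge7N/8$, even if both loops at $\ominus$ have been deleted. Restoring a loop cannot decrease $\Delta$.

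Each $\Delta$ is a sum of $N$ independent terms of modulus at most $4P$. Hoeffding's inequality gives, with the stated probability,

$$\Delta_{\rm short}\le-N/64,\qquad\Delta_{\rm long}\ge N/64,\qquad V(\oplus,-1)\ge2N/5.$$

*Feedback.* Pair $k$ consists of excursions $2k$ and $2k+1$ and the loops preceding each. It lasts at most $9P$ steps. Write $k=\alpha J/2+i$ with $0\le i<J/2$. Call the pair *armed* if $\alpha\ge2$ and $\alpha+i$ is even, and set $b_n=0$ on all other pairs.

If pair $k$ is armed then pair $k-J/2$ is not, so either excursion of pair $k$ can be fired. The first armed pair begins within $5\tau$ steps of the start of the preparation. Successive armed pairs differ in index by at most 3, so they begin at most $27P$ steps apart.

At the start of an armed pair, choose to fire only the short excursion if $p_t\ge\pi_t$, and only the long one otherwise. Before the next decision, the agents move the price in the direction of the target by between $N/64$ and $4PN$. The manager's orders and the motion of the target together contribute at most $27P\cdot N/(2000P)<N/64$.

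By induction, $|p_t-\pi_t|\le4PN+N/64$ at decision times. Between decisions the error is at most twice this, which proves Eq. (7). Each firing excursion begins with the edge $(\oplus,-1)$, which proves the claim about volume. ∎

With a constant target, no fall of any duration exceeds $18PN$. This bound is independent of $\tau$, of $L$ and of the length of the run.

## 4. Analysis of the Margin

We now ask how a margin can be obtained, and whether it is needed. Let $s=2$ and $D=2^P$. Call $\Omega$ *well mixed* if every ordered pair of strategies is held by $N/D^2$ agents, up to an error of $N/2D^4$. By Hoeffding's inequality, a random allocation is well mixed with probability at least $1-2D^2\exp(-N/2D^8)$. We assume this throughout the section.

All strategies are then held, so the margin equals $(\theta-\|c\|)/2$. Put $\kappa=1/2D^2$, and call a manager *small* if its size is at most $\kappa N/2$. The next lemma makes rigorous a sign rule obtained approximately in Ref. [5].

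**Lemma 3.** *Consider a step at node $\mu$ that is not silent. If $c_\mu\ne0$, then $A\operatorname{sgn}c_\mu\ge\kappa N$ for all coin tosses. If $c_\mu=0$, then both $A\ge\kappa N$ and $A\le-\kappa N$ have positive probability.*

*Proof.* Regard $\phi_{RR'}=\max(\theta-1,\,a_R\cdot c,\,a_{R'}\cdot c)$ as a function of the real variable $c_\mu$. In any state of the game, $a_R\cdot c$ has the parity of $\theta$. The left and right derivatives of $\phi_{RR'}$ are therefore the least and greatest possible actions of an agent holding $R,R'$.

The sum $\Phi$ over all ordered pairs is even in $c_\mu$. Choose a pair that agrees with the signs of $c$ away from $\mu$ and makes opposite predictions at $\mu$. Its term is $\phi=\max(\theta-1,\|c\|)$, which is also even. Thus $\Phi-\phi$ is convex and even.

Since $\|c\|\ge\theta$, both one-sided derivatives of $\Phi$ are at least 1 if $c_\mu>0$, and at most $-1$ if $c_\mu<0$. At $c_\mu=0$ the left derivative is at most $-1$ and the right derivative is at least 1. Multiply by $N/D^2$. The actual allocation changes these sums by at most $D^2\cdot N/2D^4=\kappa N$. ∎

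**Lemma 4.** *A walk with $n$ steps and weight $v$ leaves each node $n/P$ times, up to an error of $m(\|v\|+2)$.*

*Proof.* Let $g_\mu$ count the departures from $\mu$. The edge $(\mu,x)$ is used $(g_\mu+xv_\mu)/2$ times. Arrivals equal departures except at the two ends of the walk. Hence $g=Mg+\beta$ with $\|\beta\|\le\|v\|+2$, where $M$ is the transition matrix for fair coin tosses. This matrix does not increase the norm, and every entry of $M^mg$ equals $n/P$. Iterate $m$ times. ∎

Call a stretch *calm* if it has $n_0=(2m+1)(m+1)P^2\theta$ steps and every component of its running weight stays within $d=\theta/8P$ of zero. By Kolmogorov's inequality, fair coin tosses fail to be calm with probability at most $n_0/d^2=O(m^2P^4/\theta)$.

**Theorem 4.** *Let $\theta\ge8P$, and suppose the free game has had a silent step.*

*(a) At all later times, $\|c\|\le\gamma:=(m+1)P\theta$, whatever the horizon.*

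*(b) Suppose a later window contains a calm stretch. One agent, acting only while that stretch leaves the window, can guarantee a margin of at least $\theta/4$ when it has left.*

*Proof.* (a) We count arrivals and departures, as is done for antipersistent walks in Ref. [13]. Let $K(t)$ be the largest number of uses of one edge in the steps $t-\tau,\dots,t$. At a silent step $\|c\|\le\theta-2$, so Lemma 4 gives

$$K(t)\le K^*:=\tau/2P+(m+1)\theta/2.$$

At any other step, Lemma 3 shows that the game takes a least-used edge out of $\mu_t$, with uses counted in the window. The steps $t-\tau-1,\dots,t-1$ arrive at $\mu_t$ at most $2K(t-1)$ times. The last arrival has not yet been followed by a departure, so the window leaves $\mu_t$ at most $2K(t-1)-1$ times. The chosen edge has therefore been used at most $K(t-1)-1$ times, and $K(t)\le K(t-1)$.

Hence all edge counts $f(e)$ in the window remain at most $K^*$, and

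$$\|c\|\le\sum_e\big(K^*-f(e)\big)=2PK^*-\tau=\gamma.$$

(b) Let the stretch leave the window during steps $0,\dots,n_0-1$. The manager plays $u_t=\operatorname{sgn}c_{\mu_t}$. By Lemma 3, the outcome is $-\operatorname{sgn}c_{\mu_t}$ whenever $c_{\mu_t}\neq0$, whether or not the step is silent.

Let $H(t)$ be $c(0)$ plus the weight of the new steps, so that $|H_\mu-c_\mu|\le d$. If $|H_\mu|>d$, a departure from $\mu$ moves $H_\mu$ one unit toward zero. Thus $H_\mu$ approaches the interval $[-d-1,d+1]$, enters it within $\gamma$ departures, and stays there.

The new steps therefore have weight of norm at most $\gamma+P(d+1)\le2\gamma-2$. By Lemma 4, they leave every node at least $n_0/P-2m\gamma=\gamma$ times. Hence $\|c(n_0)\|\le P(2d+1)\le\theta/2$. ∎

For $\theta\ge92P^2$ this supplies the margin required in Theorem 2. It remains to show what even a manager of size proportional to $N$ cannot do.

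**Theorem 5.**

*(a) From a state of nonnegative margin, every outcome sequence that a small manager can enforce with certainty is admissible. One agent can therefore enforce it too.*

*(b) Take integers $1\le h,k\le J$, and put $\tau=2PJ+2-k$, $r=PJ+1+h$ and $\rho=J+1-k$. There is a window of margin $h$ from which the expected fall of the free game over $\rho$ steps is at least*

$$F=\tfrac12\kappa N\rho-10mhP^2N. \tag{9}$$

*If $h\le m$, the price falls by at least $F$ with certainty under every small manager.*

*(c) If all steps $t\ge0$ are silent and the outcomes follow a de Bruijn cycle from time $T$, then*

$$T\ge\Big(\frac{L-P}{2\theta}-2\Big)\tau.$$

*Proof.* (a) At the first failure of admissibility, all scores are at most $r$, and some strategy with score $r$ is right. This strategy maximizes $a\cdot c$. If $c_\mu\ne0$ at the current node, it predicts $\operatorname{sgn}c_\mu$, whereas Lemma 3 forces the opposite outcome. If $c_\mu=0$, Lemma 3 shows that neither outcome is certain.

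(b) Let the window start at $\oplus$ and consist of three parts: $\rho$ loops at $\oplus$, then $J$ Eulerian circuits with that loop omitted, then one exit from $\oplus$. Its length is $\tau$, and its only nonzero weight is $c_\oplus=-k$. Since $\theta=k+2h$, the margin is $h$.

During the next $\rho$ steps only loops at $\oplus$ leave the window. Call a new step a *detour* unless it is that loop. A loop leaves $c$ unchanged, and a detour lowers $c_\oplus$ by at least 1. Hence at most $2h$ detours are silent.

By Lemma 3, an exit from $\oplus$ must be silent. So must any step that raises $|c_\mu|$ above 1 at another node. The detours thus form a walk that leaves $\oplus$ at most $2h$ times and has weight of norm at most $P(2h+1)$. By Lemma 4, their number is at most

$$P\big[2h+m(P(2h+1)+2)\big]\le B:=5mhP^2.$$

Every loop that is not silent has $A\le-\kappa N$. In the free game a silent step at $\oplus$ is equally likely to be a loop or an exit, so the expected number of silent loops is at most $2h\le B$. The expected fall is at least $\kappa N(\rho-2B)-NB\ge F$.

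Now let $h\le m$. For $0\le i<m$, let level $i$ consist of the histories ending in exactly $i$ plus signs. The game starts at level 0 and must leave every level before it reaches $\oplus$. Consider any of the $\rho$ steps at which it occupies $\oplus$.

A level left exactly once so far contributes 1 to $|c_\oplus|$ and 1 to the norm on that level. A level left more often contributes at least 2 to $|c_\oplus|$. Hence $\|c\|\ge k+2m\ge\theta$, and no loop is silent. Under any small manager the fall is at least

$$\tfrac12\kappa N(\rho-B)-(1+\tfrac12\kappa)NB\ge F.$$

(c) Shifting a stretch $[t',t'')$ forward by $\tau$ changes its weight by $c(t''+\tau)-c(t'+\tau)$. For silent steps this has norm less than $2\theta$. Start from a stretch of the initial window with norm $L$. After $n=\lceil T/\tau\rceil+1$ shifts it lies in the de Bruijn cycle, so $L\le P+2n\theta$. ∎

For fixed $m$ and $h$, and $k\le3J/4$, the fall in Eq. (9) is of order $N\tau$ at long horizons. This includes $m=3$ and $r\approx0.52\tau$, the memory and threshold ratio of Ref. [3], where $\rho\approx\tau/40$. At margin $m+1$ one agent reduces this fall to $\rho$ units, whereas at margin $m$ a manager of size $\kappa N/2$ cannot prevent it. Part (c) shows that Eq. (3), with the margin $\theta/4$ of Theorem 4, is optimal up to a constant factor when $L\gg\theta$.

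## 5. Conclusion

Immunization of the GCMG can be certain and permanent, and it can be administered by one agent however large the population. Replaying the remembered outcomes contains a crash, interpolating toward a de Bruijn cycle erases it, and one-step delays bring the other agents back on the manager's side. The margin needed to begin is exactly $m+1$ in the worst case.

Apart from that margin, our constants are not optimized. Theorems 2–4 require long horizons, and Theorems 3–5 require large populations. They do not cover the particular crash with $N=101$ and $\tau=60$ studied in Ref. [3]. Like the other agents, the manager has no inventory limit, and it must remain in the game. We leave open whether one agent can always gain a margin eventually when the window contains no calm stretch.
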